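\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact percolation transition in a cellular automaton for the two dimensional electron gas: Critical line and scaling laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disorder-driven metal-insulator transition of Najafi's cellular automaton for the two-dimensional electron gas has so far been known only from simulations. We treat it rigorously, at arbitrary temperature, disorder and on-cell interaction, with thermal hopping included. The controlling quantity is $\Gamma$, the mean net rate at which a filled cell draws electrons from the reservoir. If electrons cannot return to the reservoir, as in the original algorithm, the mean-square avalanche area diverges with the system size $L$ at every temperature and disorder. If they can, both a conducting and a localized phase exist, whatever the toppling rule. For the rule in which electrons hop one at a time, the transition is solved. The critical line is exactly $\Gamma=0$, the edge current tends to $\max(\Gamma,0)$, and the spanning probability stays positive if and only if $\Gamma>0$. The mean avalanche size is of order $|\Gamma|^{-1}\ln(1/|\Gamma|)$ in the insulator, $L\sqrt{\ln L}$ in the critical window and $\Gamma L^2$ in the metal. For all isotropic toppling rules the critical density is located to within two electrons per cell.
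\end{abstract}
\maketitle

\section{Introduction}

Percolation gives one of the simplest pictures of a conductor turning into an insulator. It has long been applied to the metal-insulator transition (MIT) of the two-dimensional electron gas (2DEG), where the electron liquid is thought to break into puddles at low density~\cite{Meir,Sarma}. In those theories the conducting network is static. Najafi~\cite{N1} proposed a dynamical version, in which the 2DEG is divided into phase-coherent cells and injected electrons set off avalanches of charge transfers. His simulations, without interaction, indicated a continuous transition in the plane of temperature $T$ and disorder strength $\Delta$. It separates a metal with spanning avalanches from a localized phase, and the compressibility is singular on it.

The model was developed further in Ref.~\onlinecite{N2}, applied to flicker noise in Ref.~\onlinecite{N3}, and simulated with interaction in Ref.~\onlinecite{N4}. All of this work is numerical. To our knowledge it has not been shown that the transition survives the thermodynamic limit, and no formula for the critical line is known.

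The present paper addresses both questions. An essential ingredient is the return of electrons from the bulk of the 2DEG to the reservoir. This process belongs to the physical set-up of Ref.~\onlinecite{N1} but not to its algorithm. It is defined in Ref.~\onlinecite{N3} and switched off in the simulations there. Our results come at three levels of generality.
\begin{enumerate}
\item \emph{Any toppling rule with terminating avalanches.} Without return there is no phase with bounded avalanche moments. With return, both phases exist (Theorem~\ref{t1}).
\item \emph{Isotropic rules.} The critical density is fixed to within two electrons per cell, and the mean avalanche size is bounded uniformly in the system size throughout the insulating side of this interval (Theorem~\ref{t2}).
\item \emph{The one-electron rule.} We obtain the exact critical line, the exact order parameter, and the finite-size scaling of the avalanches with its logarithmic corrections (Theorems~\ref{t3} and~\ref{t4}).
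\end{enumerate}

The closest rigorous precedent we know is the freezing transition of Maes, Redig and Saada~\cite{MRS}, for a one-dimensional sandpile competing with spin flips. Thresholds set by a mean mass are also known for the divisible sandpile~\cite{LMPU} and for parking, and their critical scaling has been studied recently~\cite{BP}. Those works relax an independent initial state, whereas we deal with a driven stationary state whose law is unknown. We borrow the Poisson equation for mean toppling numbers~\cite{Dhar}, a mass-counting Peierls argument~\cite{FMR}, the $H^{-1}$ energy used for continuum sandpiles~\cite{BGN}, and the logarithmic barrier of convex optimization. The main new step combines the last two into a Lyapunov function whose noise cost per cell does not grow with the system size.

Section~\ref{model} defines the model. Section~\ref{local} treats localization, the density and the critical line. Section~\ref{global} treats spanning and scaling.

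\section{Statement of the problem, cell capacities and transfer rules}\label{model}

The hexagonal cells form a rhombus $\Lambda=\{1,\dots,L\}^2$ of the triangular lattice, with $N=L^2$ cells. Let $d_x=\min(x_1,x_2,L+1-x_1,L+1-x_2)$ be the distance from $x$ to the exterior. A cell with $n$ electrons has the Thomas-Fermi-Dirac chemical potential~\cite{N1}
\begin{equation}\label{mu}
\mu_x(n)=k_BT\ln(e^{\eta n}-1)+UT^{1/2}\eta n-IZ_xT^{1/2}.
\end{equation}
Here $\eta,I>0$ are constants and $U\ge0$ is the interaction. The impurity charges $Z_x$ are independent and uniform on $[Z_0-\Delta/2,Z_0+\Delta/2]$. A cell is \emph{unstable} if $\mu_x>\mu_0$, that is, if $n_x$ exceeds the capacity
\[
q_x=\max\{n\ge0:\mu_x(n)\le\mu_0\}.
\]
The $q_x$ are independent, identically distributed and bounded by some $Q\ge1$. We write $h_x=q_x-n_x$ and call a cell \emph{full} if $h_x=0$.

\emph{Slow moves.} Stable configurations evolve in continuous time.
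\begin{itemize}
\item An electron is injected at $x$ at rate $s_x(n_x)\le\Omega$, with $s_x(q_x)\ge s_0>0$.
\item An electron returns from $x$ to the reservoir at rate $g_x(n_x)$, with $g_x(0)=0$.
\item An electron hops along a directed bond, possibly across the edge of the sample, at a rate at most $\Omega$. These rates may depend on the configuration in any way. They include the Metropolis equilibration moves of Ref.~\onlinecite{N1}.
\end{itemize}
The functions $s_x$ and $g_x$ depend on $x$ only through $Z_x$. We assume that the net rate $r_x=s_x-g_x$ is smallest in a full cell:
\begin{equation}\label{ass}
\gamma_-h\le r_x(q_x-h)-r_x(q_x)\le\gamma_+h\qquad(0\le h\le q_x),
\end{equation}
with $\gamma_-\ge0$ and $\gamma_+>0$. Since $r_x(0)\ge0$, this gives $g_x\le\Omega+\gamma_+Q$. The control parameter is
\begin{equation}
\Gamma=\av{r_x(q_x)}.
\end{equation}
The basic example is \emph{linear exchange}, $s_x=s$ and $g_x(n)=\gamma n$. It has $\gamma_\pm=\gamma$ and $\Gamma=s-\gamma\bar q$, where $\bar q=\av{q_x}$.

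\emph{Avalanches.} When a slow move makes a cell unstable, the system relaxes instantaneously by topplings. Electrons sent across the edge are lost. In Ref.~\onlinecite{N1} an unstable cell tests its neighbors with the Metropolis probability $\min\{1,e^{-(\mu_y-\mu_x)/k_BT}\}$, starting from the lowest $\mu_y$. (The maximum printed there is evidently a minimum.) The prescription can be implemented in several ways, so we work with classes of rules.

A rule is \emph{admissible} if only unstable cells emit, a toppling sends at most one electron to each neighbor, and avalanches end with probability one. Sequential and parallel updates are both allowed. The toppled cells of an avalanche form a connected set, whose size we call the area $a$.

An admissible rule is \emph{isotropic} if cells topple one at a time, and a toppling that emits $k\ge1$ electrons reaches each neighbor with probability $k/6$. The number $k$ and the order of topplings may depend on the configuration. There are two natural examples.
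\begin{itemize}
\item \emph{Six-electron rule} (for $q_x\ge5$). Relax the cell of highest $\mu$ first, and hold the potentials fixed during its toppling. All six Metropolis tests then succeed, so this is an implementation of the original prescription.
\item \emph{One-electron rule.} Test stability again after each transfer, and propose the neighbor uniformly at random. The proposal is always accepted, because $\mu_y\le\mu_0<\mu_x$. The excess electron performs a simple random walk until it leaves the sample or finds a cell that is not full.
\end{itemize}
In the second rule the random proposal replaces the lowest-first order, under which a single electron could bounce forever between two full cells.

\emph{Observables.} Brackets denote the average over a stationary state, which may be any one, and over the disorder. The net current leaving through the edges, per cell, is
\begin{equation}\label{j}
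j=\frac1N\sum_x\av{r_x(n_x)}.
\end{equation}
Let $\mathcal A$ be the number of avalanche transfers per cell and unit time. Let $\mathcal A_2$ be the sum of $a^2$ over avalanches, per cell and unit time.

Now add an electron to the stationary state at a uniformly chosen cell. Let $S$ be the mean number of transfers that follow, so that $s_0S\le\mathcal A$. For fixed $0<\epsilon<1/2$, let $P_\epsilon$ be the probability that the toppled set meets both $\{x_1\le\epsilon L\}$ and $\{x_1\ge(1-\epsilon)L\}$. The margin is needed because the edges absorb: even in a completely full sample, a single electron touches two opposite edges with probability only $O(1/L)$.

Unless stated otherwise, positive constants $c,C$ depend only on $Q,\Omega,s_0,\gamma_\pm$ and $\epsilon$. The symbol $\asymp$ denotes two-sided bounds with such constants.

\emph{Lattice potential theory.} Functions are set to zero outside $\Lambda$. This includes the unit vector $e_y$ when $y\notin\Lambda$. Put
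\[
(A\psi)_x=\sum_{y\sim x}(\psi_x-\psi_y),\quad G=A^{-1},\quad D(\psi)=(\psi,A\psi),\quad
\|f\|^2=(f,Gf)=\max_\psi\frac{(\psi,f)^2}{D(\psi)} .
\]
The entries of $G$ are nonnegative, and $D$ is the sum of squared differences over bonds. A bar over a function denotes its mean over $\Lambda$. We use four standard facts about the triangular lattice and its simple random walk~\cite{LL,DE}.
\begin{itemize}
\item[(F1)] $\|e_x-e_y\|^2$ is at most the effective resistance between $x$ and $y$ in the infinite lattice. This is $1/3$ for neighbors and at most $C\ln(1+|x-y|)$ in general. In particular $G_{xx}\le C\ln L$.
\item[(F2)] The function $\tau=G1$ is one sixth of the mean exit time, and $cd_x^2\le\tau_x\le CL^2$. We set $t_L=6\bar\tau\asymp L^2$.
\item[(F3)] The mean number of sites visited in $t\ge2$ steps is at most $Ct/\ln t$. Equivalently, for any site $y$, $\sum_x\mathrm{Prob}_x(\text{visit }y\text{ within }t\text{ steps})\le Ct/\ln t$.
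\item[(F4)] Tile the lattice by large $\ell\times\ell$ blocks, and take $x,y$ in adjacent blocks. With probability at least $c_0/\ell^2$, the walk from $x$ is at $y$ after $\ell^2$ steps and has stayed in the blocks touching these two.
\end{itemize}

For an isotropic rule, a toppling of $k$ electrons at $x$ changes $(\psi,n)$ on average by $-\frac k6(A\psi)_x$. The choice $\psi=\tau$ shows that avalanches have finite mean length. Let $u_x$ be the mean rate at which topplings emit electrons from $x$, so that $\sum_xu_x=N\mathcal A$. For deterministic $\psi$, stationarity of $(\psi,n)$ gives
\begin{equation}\label{bal}
\Big|\tfrac16(u,A\psi)-\sum_x\psi_x\av{r_x(n_x)}\Big|\le\Omega\sum_{\text{bonds }xy}|\psi_x-\psi_y| .
\end{equation}

\section{Localization and singular behavior of the density}\label{local}

We begin with the statements that do not depend on the rule.

\begin{theorem}\label{t1}
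Consider any admissible rule.

(a) We have $j\ge\Gamma$ and
\begin{equation}\label{deloc}
\min\{\mathcal A,(Q+1)\mathcal A_2\}\ge\Gamma L/6-6\Omega .
\end{equation}

(b) Suppose $q_x\ge7$ for all $x$, and $g_x(n)\ge g_0$ for $n\ge1$. There is a constant $K(Q)$ such that, if $g_0\ge K(Q)\Omega$, an electron added at any cell produces an avalanche with $\mathrm{Prob}(a\ge k)\le e^{1-k}$, for every $L$. Moreover $|j|\le C/L$.
\end{theorem}

\begin{proof}
(a) The bound $j\ge\Gamma$ follows from Eqs.~(\ref{ass}) and~(\ref{j}). For Eq.~(\ref{deloc}) we may assume $\Gamma>0$. Exchange with the reservoir raises $(d,n)$ at a mean rate of at least $\Gamma\sum_xd_x=\Gamma L(L+1)(L+2)/6$. Hops lower it at a rate of at most $6\Omega N$. In the stationary state, avalanches must remove the difference.

One transfer lowers $(d,n)$ by at most one. An avalanche of area $a$ moves at most $Qa+1$ distinct electrons, each by a distance of at most $a$, so it lowers $(d,n)$ by at most $(Q+1)a^2$. These two bounds give Eq.~(\ref{deloc}).

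(b) A toppling leaves at least $q_y-5\ge2$ electrons in the cell $y$. Generate the slow moves from independent Poisson clocks, and consider the time window $[0,t]$ with $t=(g_0\Omega)^{-1/2}$. Let $M_y$ count the rings of the clocks that can bring an electron to $y$; their total rate is $7\Omega$. A further clock of rate $g_0$ removes an electron from $y$ whenever $y$ is not empty. Set $\varepsilon_y=1$ if this clock does not ring, and $\varepsilon_y=0$ otherwise. Let $O_y$ be the number of electrons that slow moves take from $y$. Topplings never empty a cell, so
\[
O_y\ge n_y(0)/Q-\varepsilon_y,\qquad\text{and}\qquad n_y(t)+O_y\ge2\ \text{ if $y$ toppled in the window.}
\]

Fix $x$ and put $F_x=\max_B[n(B)-|B|]$. The maximum is over connected sets $B\ni x$, and $n(B)=\sum_{y\in B}n_y$. Given $B$, form $B'$ by adding all connected clusters of cells toppled in the window that meet or touch $B$. No toppling sends an electron into $B'$ from outside, so
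\[
n_t(B')+O(B')\le n_0(B')+M(B').
\]
The left side is at least $n_t(B)+|B'\setminus B|+\frac12O(B')$. With $\theta=1/(2Q)$ it follows that
\[
n_t(B)-|B|\le(1-\theta)\big[n_0(B')-|B'|\big]+\sum_{y\in B'}(M_y+\varepsilon_y-\theta).
\]
Hence $F_x(t)\le(1-\theta)F_x(0)+\Xi$, where $\Xi=\max_B\sum_{y\in B}(M_y+\varepsilon_y-\theta)$ is independent of $n(0)$.

Take $\lambda=\theta^{-1}\ln(24e)>1$. If $g_0/\Omega$ is large enough, then $\av{e^{\lambda(M_y+\varepsilon_y)}}\le2$. At most $(6e)^k$ connected sets of size $k$ contain $x$, so $\av{e^{\lambda\Xi}}\le\sum_{k\ge1}2^{-k}=1$. Stationarity and Jensen's inequality give $\av{e^{\lambda F_x}}\le\av{e^{\lambda F_x}}^{1-\theta}$, and therefore $\av{e^{\lambda F_x}}\le1$.

An avalanche started at $x$ with toppled set $B$ requires $n(B)+1\ge2|B|$. Thus $a\le F_x+1$, which proves the tail bound. The avalanche expels electrons only if $a\ge d_x$, and then at most $Qa+1$ of them. Summing over $x$ and adding the hops across the edge gives $N|j|\le CL$.
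\end{proof}

Without return we have $\Gamma\ge s_0>0$, so the mean-square avalanche area diverges with $L$ for all $T$, $\Delta$ and $U$. The proof of (a) only counts moves. It therefore also applies to the periodic schedule of Ref.~\onlinecite{N1}, which makes $10^3$ equilibration tests per injection. For that schedule the bound takes effect only when $L$ is in the thousands. It does not contradict data on small lattices, but it shows that the localized region seen there cannot be a phase with bounded avalanche moments.

With linear exchange and $q_x\ge7$, every admissible rule conducts for $\gamma<s/\bar q$ and is localized for large $\gamma$. We next close this gap. Set $b=0$ for the one-electron rule and $b=2$ for all other isotropic rules.

\begin{theorem}\label{t2}
Consider an isotropic rule.

(a) We have $\mathcal A\ge\Gamma t_L-CL$.

(b) If $\Gamma\le-\gamma_+(b+\delta)$ with $0<\delta\le1$, then for every $L$
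\begin{equation}\label{loc}
s_0S\le\mathcal A\le\frac C\delta\ln\frac2\delta .
\end{equation}
Moreover $j\to0$ and $P_\epsilon\to0$ as $L\to\infty$.
\end{theorem}

For linear exchange the system thus conducts when $s/\gamma>\bar q$ and is localized when $s/\gamma<\bar q-b$.

The proof uses the convex function
\begin{equation}
\mathcal E(f)=\max_{\phi>0}\Big\{(\phi,f)-\tfrac12D(\phi)+\sum_{x\in\Lambda}\ln\phi_x\Big\}.
\end{equation}
Its unique maximizer $\phi$ satisfies
\begin{equation}\label{EL}
A\phi=f+1/\phi>f,\qquad (\phi,f)=D(\phi)-N .
\end{equation}
Define the remainder $\mathcal R(\chi)=\mathcal E(f+\chi)-\mathcal E(f)-(\phi,\chi)$. Writing the trial function as $\phi+\psi$ and using Eq.~(\ref{EL}) gives
\begin{equation}\label{R}
\mathcal R(\chi)=\max_{\psi>-\phi}\Big\{(\psi,\chi)-\tfrac12D(\psi)-\sum_{y\in\Lambda}V(\psi_y/\phi_y)\Big\},\qquad V(z)=z-\ln(1+z)\ge0 .
\end{equation}
Hence $0\le\mathcal R(\chi)\le\frac12\|\chi\|^2$ and $\nabla\mathcal E=\phi$. For the addition of one electron this bound is of order $\ln L$. The barrier term improves it as follows.

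\begin{lemma}\label{screen}
If $|t_x|\le t_0$ for all $x$, then $\sum_x\mathcal R(t_xe_x)\le C(t_0)N\ln(2+\bar\phi)$, for every $f$ and $L$.
\end{lemma}

\begin{proof}
Fix an integer $\ell_0\ge\max(2,8t_0)$. Let $\ell_x$ be the first $\ell$ in the sequence $\ell_0,2\ell_0,4\ell_0,\dots$ for which the mean of $\phi$ over the block $x+\{0,\dots,\ell-1\}^2$ is at most $\ell$. For $\ell=\ell_x$, the set $\mathcal Y$ of sites of this block with $\phi_y\le2\ell$ has at least $\ell^2/2$ elements.

Let $\pi=|\mathcal Y|^{-1}\sum_{y\in\mathcal Y}e_y$, and split $te_x=t(e_x-\pi)+t\pi$ in Eq.~(\ref{R}). By (F1) and convexity,
\[
t(\psi,e_x-\pi)-\tfrac12D(\psi)\le\tfrac12t^2\|e_x-\pi\|^2\le Ct^2\ln\ell .
\]
For the second piece, put $p_y=t\phi_y/|\mathcal Y|$, so that $|p_y|\le4|t|/\ell\le1/2$ on $\mathcal Y$. For $|p|\le1/2$ we have $\sup_z[pz-V(z)]=-p-\ln(1-p)\le p^2$. Therefore
\[
t(\psi,\pi)-\sum_yV(\psi_y/\phi_y)\le\sum_{y\in\mathcal Y}p_y^2\le16t^2 .
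\]
This shows that $\mathcal R(t_xe_x)\le C(t_0)\ln\ell_x$.

For a given $\ell$, the block means summed over $x\in\Lambda$ are at most $N\bar\phi$. The fraction of cells with $\ell_x>2^k\ell_0$ is thus at most $\min(1,2^{-k}\bar\phi)$. Summing over $k\ge0$ gives $\sum_x\ln\ell_x\le C(t_0)N\ln(2+\bar\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $\psi=\tau$ in Eq.~(\ref{bal}). The right side is at most $C\sqrt{ND(\tau)}\le CL^3$. With Eq.~(\ref{ass}) we obtain
\begin{equation}\label{poisson}
-CL\le\mathcal A-\Gamma t_L\le CL+6\gamma_+Y/N,\qquad Y=\av{(\tau,h)} .
\end{equation}
This proves (a). For (b), put $f=n-q+b+\delta/2$ and follow $\mathcal E(f)$ in time.

\emph{Topplings.} A toppling of $k$ electrons at $x$ adds to $f$ a vector $\chi=\sum_y(e_y-e_x)$, with the sum over $k$ distinct neighbors. The Cauchy-Schwarz inequality gives $\|\chi\|^2\le k$, and (F1) gives $\|\chi\|^2\le1/3$ when $k=1$. For both values of $b$, therefore, $\mathcal R(\chi)\le k(1+b)/6$. At an unstable cell $(A\phi)_x>f_x\ge1+b+\delta/2$. The mean change of $\mathcal E$ is thus at most
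\[
-\tfrac k6(A\phi)_x+\tfrac k6(1+b)\le-k\delta/12 .
\]
By optional stopping, avalanches lower $\mathcal E$ at a mean rate of at least $\delta N\mathcal A/12$.

\emph{Slow moves.} The variables $\zeta_x=[r_x(q_x)-\Gamma]/\gamma_+$ are independent, bounded and centered. Equation~(\ref{ass}) and the hypothesis on $\Gamma$ give $r_x(n_x)\le\gamma_+(\zeta_x-\delta/2-f_x)$. Use $\phi>0$, Eq.~(\ref{EL}) and Lemma~\ref{screen}. Exchange with the reservoir then raises $\mathcal E$ at a rate of at most
\[
\gamma_+\big[(\phi,\zeta-\delta/2)-D(\phi)+N\big]+CN\ln(2+\bar\phi).
\]
Hops contribute at most $2\Omega\sum_{\text{bonds}}(|\phi_x-\phi_y|+\frac16)\le\frac12\gamma_+D(\phi)+CN$. For any fixed $c,C$ there is a $C'$ with
\begin{equation}\label{log}
\sup_{z\ge0}\,[C\ln(2+z)-c\delta z]\le C'\ln(2/\delta).
\end{equation}
We apply this to the term $-\gamma_+\delta N\bar\phi/4$ and the logarithm. Stationarity of $\mathcal E$ now yields
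\begin{equation}\label{drift}
\frac{\delta}{12}N\mathcal A\le\gamma_+\big\langle(\phi,\zeta-\delta/4)-\tfrac12D(\phi)\big\rangle+CN\ln\frac2\delta .
\end{equation}

\emph{Disorder.} Let $\psi$ be the maximizer for $\mathcal E(\zeta-\delta/4)$. Then $A\psi>\zeta-\delta/4$ and $\phi>0$, so the quantity averaged in Eq.~(\ref{drift}) is at most $(\phi,A\psi)-\frac12D(\phi)\le\frac12D(\psi)$. By Eq.~(\ref{EL}),
\[
D(\psi)=(\psi,\zeta)-\delta N\bar\psi/4+N .
\]
Let $\psi^{(x)}$ be the maximizer obtained when $\zeta_x$ is replaced by $0$. It is independent of $\zeta_x$, so $\av{\zeta_x\psi_x}=\av{\zeta_x(\psi_x-\psi_x^{(x)})}$.

Take $\mathcal R$ at the base point $\zeta-\delta/4$. The function $\varphi(t)=\mathcal R(te_x)$ is convex and nonnegative, so $t\varphi'(t)\le\varphi(2t)$. At $t=-\zeta_x$ this reads
\[
\zeta_x(\psi_x-\psi^{(x)}_x)\le\mathcal R(-2\zeta_xe_x).
\]
Lemma~\ref{screen} and Eq.~(\ref{log}) give
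\[
\av{D(\psi)}\le N\av{C\ln(2+\bar\psi)-\delta\bar\psi/4}\le CN\ln(2/\delta).
\]
Inserting this in Eq.~(\ref{drift}) proves Eq.~(\ref{loc}).

\emph{Spanning and current.} A spanning avalanche needs at least $cL$ transfers, so $P_\epsilon\le CS/L\to0$. Finally, use Eq.~(\ref{bal}) with the test function $\Phi(x/L)$, where $0\le\Phi\le1$ is smooth and compactly supported in $(0,1)^2$. This gives
\[
\Big|\frac1N\sum_x\Phi(x/L)\av{r_x(n_x)}\Big|\le C_\Phi\Big(\frac{\mathcal A}{L^2}+\frac1L\Big)\to0 .
\]
The rates are bounded, so letting $\Phi$ increase to $1$ shows that $j\to0$.
\end{proof}

For the one-electron rule we can also count the vacancies on the conducting side. Put $w=\sqrt{\ln L}/L$ and $\Gamma_-=\max(-\Gamma,0)$.

\begin{lemma}\label{holes}
For the one-electron rule, the quantity $Y=\av{(\tau,h)}$ obeys
\begin{align}
Y&\le CL^4(w+\Gamma_-)&&\text{if }\gamma_->0,\label{Y1}\\
Y&\le C_\Gamma L^2\ln L&&\text{if }\Gamma>0 .\label{Y2}
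\end{align}
\end{lemma}

\begin{proof}
We follow $\frac12\|h\|^2$. A toppling cell has $h_x=-1$, so by (F1) a toppling changes this function on average by at most $\frac16h_x+\frac12\cdot\frac13=0$.

In a stable state $Gh\ge0$, and $r_x(n_x)\ge\Gamma+\gamma_+\zeta_x+\gamma_-h_x$. Exchange therefore contributes a rate of at most
\[
-\Gamma(\tau,h)+\gamma_+\|\zeta\|\,\|h\|-\gamma_-\|h\|^2+C\sum_xG_{xx}.
\]
Since $D(Gh)=\|h\|^2$, hops contribute at most $C\sqrt N\|h\|+CN$. By independence, $\av{\|\zeta\|^2}\le C\sum_xG_{xx}\le CL^4w^2$. With $X^2=\av{\|h\|^2}$, stationarity gives
\begin{equation}\label{XY}
\Gamma Y+\gamma_-X^2\le C(L^2wX+L^4w^2).
\end{equation}
We have $Y\le\|1\|X\le CL^2X$. If $\gamma_->0$, Eq.~(\ref{XY}) then forces $X\le CL^2(w+\Gamma_-)$, and Eq.~(\ref{Y1}) follows. We also have $X^2\le QY$, because $0\le h\le Q$. If $\Gamma>0$, Eq.~(\ref{XY}) then forces $Y\le C_\Gamma L^4w^2$, which is Eq.~(\ref{Y2}).
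\end{proof}

\begin{theorem}\label{t3}
For the one-electron rule, with $\gamma_->0$ or $\Gamma>0$,
\begin{equation}
\lim_{L\to\infty}j=\max(\Gamma,0).
\end{equation}
The vacancy density $\av{\bar h}$ tends to zero if and only if $\Gamma\ge0$.
\end{theorem}

\begin{proof}
Equation~(\ref{ass}) gives $0\le j-\Gamma\le\gamma_+\av{\bar h}$. If $\Gamma\ge0$, Lemma~\ref{holes} gives $Y=o(L^4)$. By (F2) and $h\le Q$, this implies $\av{\bar h}\to0$, and hence $j\to\Gamma$. If $\Gamma<0$, Theorem~\ref{t2} gives $j\to0$, and hence $\liminf\av{\bar h}\ge|\Gamma|/\gamma_+$.
\end{proof}

For linear exchange these results give the phase diagram in closed form. Define
\[
z(n)=\frac{k_BT\ln(e^{\eta n}-1)+UT^{1/2}\eta n-\mu_0}{IT^{1/2}} .
\]
For $n\ge1$ we have $q_x\ge n$ exactly when $Z_x\ge z(n)$. The critical line is therefore
\begin{equation}\label{line}
\frac s\gamma=\bar q(T,\Delta,U)=\sum_{n\ge1}\Big[\frac12+\frac{Z_0-z(n)}\Delta\Big]_0^1 ,
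\end{equation}
where $[\,\cdot\,]_0^1$ means truncation to $[0,1]$. Since $j=s-\gamma\av{\bar n}$, the density and the transmitted fraction of the injected charge are
\begin{equation}\label{eos}
\av{\bar n}\to\min(s/\gamma,\bar q),\qquad j/s\to\max(1-\gamma\bar q/s,0).
\end{equation}
Thus $\bar q$ is the critical density. The density has a kink on the line: its response $\partial\av{\bar n}/\partial\ln s$ to the drive jumps from $\bar q$ to $0$.

To see the role of disorder, let $\tilde q(Z)$ be the inverse function of $z(n)$, so that $q_x=\lfloor\tilde q(Z_x)\rfloor$. Since $z$ is increasing and strictly concave, $\tilde q$ is strictly convex. Hence $\av{\tilde q}$, which is within one electron of $\bar q$, increases with $\Delta$. The growth is quadratic at small $\Delta$ and linear at large $\Delta$. Up to this rounding, disorder raises the critical density, and at any $T$ strong enough disorder produces the insulator.

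As $T\to0$ we have $\bar q=O(1/T)$. An activated return rate, $\gamma\propto e^{-W/k_BT}$ with $W>0$, therefore gives a metal at low temperature for every $\Delta$. The metal lies at low $T$ and weak disorder, as it does in Ref.~\onlinecite{N1}.

\section{Spanning avalanches and global scaling laws}\label{global}

We now show that the line $\Gamma=0$ is also the geometrical transition, and we find the scaling around it.

\begin{theorem}\label{t4}
Consider the one-electron rule.

(a) If $\Gamma>0$, then $\liminf_{L\to\infty}P_\epsilon>0$ and $\mathcal A=\Gamma t_L+O(L)$. If $\Gamma\le0$ and $\gamma_->0$, then $P_\epsilon\to0$.

(b) Let $\gamma_->0$ and $w=\sqrt{\ln L}/L$. There are constants $\Gamma_0,L_0>0$ such that, uniformly for $|\Gamma|\le\Gamma_0$ and $L\ge L_0$,
\begin{equation}\label{fss}
S\asymp\begin{cases}
|\Gamma|^{-1}\ln(1/|\Gamma|), & \Gamma\le-w,\\
L\sqrt{\ln L}, & |\Gamma|\le w,\\
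\Gamma L^2, & \Gamma\ge w .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
A hop into $y$ starts a walk that stops no later than the walk started by an injection at $y$, because the hop can only add a vacancy elsewhere. Hence
\[
s_0S\le\mathcal A\le7\Omega S .
\]

\emph{Scaling.} For $\Gamma\ge-w$, Eqs.~(\ref{poisson}) and~(\ref{Y1}) give
\[
\Gamma t_L-CL\le\mathcal A\le\Gamma t_L+CL\sqrt{\ln L}.
\]
This proves the third line of Eq.~(\ref{fss}) and the upper bound in the second. The upper bound in the first line is Eq.~(\ref{loc}) with $\delta=|\Gamma|/\gamma_+$.

For the two remaining lower bounds, put $\rho=w+\Gamma_-$. By Eq.~(\ref{Y1}) and (F2), the mean number of non-full cells with $d_x\ge L/8$ is at most $CN\rho$. Let $t=\lfloor c_1\rho^{-1}\ln(1/\rho)\rfloor$. Since $\rho\ge w$, we have $t=o(L^2)$.

With probability at least $1/5$, the added electron starts at a cell with $d_x\ge L/4$. From such a cell it reaches $\{d<L/8\}$ within $t$ steps with probability $O(t/L^2)=o(1)$. By (F3), the probability that it meets a non-full cell of $\{d\ge L/8\}$ within $t$ steps, the starting cell included, is at most $C\rho t/\ln t$. This is below $1/20$ if we choose first $c_1$ and then $\rho$ small enough. Hence $S\ge t/10$, which gives both lower bounds.

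\emph{Absence of spanning.} The mean-square displacement of the stopped walk equals $S$, in units of the lattice spacing. Doob's inequality gives $P_\epsilon\le CS/L^2$. This tends to zero for $\Gamma\le0$, by Eqs.~(\ref{loc}) and~(\ref{fss}).

\emph{Spanning.} Fix $\Gamma>0$. The formula for $\mathcal A$ follows from Eqs.~(\ref{poisson}) and~(\ref{Y2}). By Eq.~(\ref{Y2}), (F2) and Markov's inequality, with probability at least $1/2$ the region $\{d\ge\epsilon L/2\}$ contains at most $K\ln L$ non-full cells. Here $K$ depends on $\Gamma$ and $\epsilon$ but not on $L$. Fix such a configuration.

Tile the lattice by blocks of side $\ell=\lfloor L/m\rfloor$, where $m$ is a large constant. The band $L/4\le x_2\le3L/4$ contains at least $m/8$ disjoint horizontal strips that are three blocks high. One of them contains at most $8K\ln L/m$ of the non-full cells just counted.

In the middle row of this strip take consecutive blocks $B_0,\dots,B_k$, with $k\le2m$. Let $B_0$ be the last block inside $\{x_1\le\epsilon L\}$, and $B_k$ the first inside $\{x_1\ge(1-\epsilon)L\}$. Let $W_i$ be the union of the blocks touching $B_i$ or $B_{i+1}$, and let $v_i$ be the number of non-full cells in $W_i$. For large $m$ each $W_i$ lies in $\{d\ge\epsilon L/2\}$. A cell belongs to at most four of the $W_i$, so $\sum_iv_i\le32K\ln L/m$.

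For $x\in B_i$ and $y\in B_{i+1}$, let $p_i(x,y)$ be the probability that the walk goes from $x$ to $y$ in $\ell^2$ steps inside $W_i$. Let $\tilde p_i(x,y)$ be the probability that it does so through full cells only. By (F4) and (F3),
\[
p_i(x,y)\ge\frac{c_0}{\ell^2},\qquad\sum_{x,y}\big[p_i(x,y)-\tilde p_i(x,y)\big]\le\frac{Cv_i\ell^2}{\ln\ell}.
\]
Call a pair $(x,y)$ bad if $\tilde p_i(x,y)<c_0/(2\ell^2)$. The fraction of bad pairs in $B_i\times B_{i+1}$ is at most $Cv_i/\ln\ell$. For large $L$ these fractions sum to at most $CK/m$, and we choose $m$ so that this is below $1/2$.

At least half of the sequences $(x_0,\dots,x_k)\in B_0\times\dots\times B_k$ then contain no bad pair. The added electron spans with probability at least
\[
\frac1N\sum_{x_0,\dots,x_k}\prod_{i=0}^{k-1}\tilde p_i(x_i,x_{i+1})\ge\frac{\ell^2}{2N}\Big(\frac{c_0}2\Big)^{2m}.
\]
This is bounded below independently of $L$.
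\end{proof}

The bound $P_\epsilon\le CS/L^2$ also gives $\limsup_LP_\epsilon\le C\Gamma$ for small $\Gamma>0$. The spanning probability therefore vanishes continuously at the transition. In the insulator an electron travels a root-mean-square distance $\sqrt S\asymp[|\Gamma|^{-1}\ln(1/|\Gamma|)]^{1/2}$. Table~\ref{tab} collects the scaling laws. They differ from the analogous laws of ordinary percolation~\cite{SA}.

\begin{table}[h]
\begin{tabular}{l|c|c|c}
\hline
 & order parameter & mean size & critical window\\
\hline
one-electron automaton & $j=\Gamma$ & $|\Gamma|^{-1}\ln(1/|\Gamma|)$ & $L^{-1}\sqrt{\ln L}$\\
2D percolation & $(p-p_c)^{5/36}$ & $|p-p_c|^{-43/18}$ & $L^{-3/4}$\\
\hline
\end{tabular}
\caption{Scaling laws of the MIT. The first row is proved in Theorems~\ref{t3} and~\ref{t4}.}
\label{tab}
\end{table}

\section{Discussion}

The electronic avalanche automaton has a true disorder-driven MIT once electrons are allowed to return to the reservoir. The mechanism is a balance of charge. When $\Gamma<0$, the cells can give back all that they receive, and an injected electron finds a vacancy after a finite walk. When $\Gamma>0$ they cannot. The vacancies are then used up, and avalanches carry the surplus to the edges.

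For the one-electron rule, the onset of the current, the kink in the density and the onset of spanning all occur on the same line, which for linear exchange is Eq.~(\ref{line}). A coincidence of local and geometrical transitions was inferred numerically in Ref.~\onlinecite{N1}. Here it is proved, and for every $U\ge0$. The line does not depend on the thermal hopping rates.

The results also correct the earlier picture. The algorithm without return has $\Gamma>0$ at all $T$ and $\Delta$, so its edge current never vanishes and its mean-square avalanche area always diverges. With the one-electron rule it is a metal with positive spanning probability everywhere.

The exact line and the scaling laws are proved only for the one-electron rule. For other isotropic rules, including the six-electron implementation of the original prescription, an interval of two electrons per cell remains undecided. For non-isotropic rules we have only Theorem~\ref{t1}, and implementations with non-terminating avalanches~\cite{N3} are not covered. The response computed from Eq.~(\ref{eos}) refers to the external drive, and is not the compressibility that Ref.~\onlinecite{N1} extracts from the mean chemical potential. We make no claim about the heat capacity or about the fractal dimensions of density contours reported there.

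\end{document}
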